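# The optimal growth condition for infinite collisions on a comb

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Chen proved that two random walks on a comb collide infinitely often if $\sum_n 1/\breve f(n)=\infty$, where $\breve f(n)$ is the largest tooth length over $[-n,n]$. We find the necessary and sufficient condition on an upper bound for the tooth lengths that forces infinitely many collisions. In particular, $\sum_n\log\log n/\breve f(n)=\infty$ suffices, and the weight $\log\log n$ is optimal. For symmetric monotone profiles the exact test is $\sum_n\log n/f(n)=\infty$. It follows that shortening teeth can destroy the infinite collision property. We also settle the critical case for i.i.d. heavy-tailed teeth.

## 1. Introduction

For $f:\mathbb Z\to[0,\infty)$, the graph $\mathrm{Comb}(f)$ has vertex set $V=\{(x,y)\in\mathbb Z^2:|y|\le f(x)\}$. Its edges are the vertical nearest-neighbour edges and the horizontal edges of the backbone $\mathbb Z\times\{0\}$. Some authors use one-sided teeth, $0\le y\le f(x)$. All our proofs apply to both conventions.

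Let $X,X'$ be independent simple random walks started at $o=(0,0)$, and let $N=\#\{t:X_t=X'_t\}$. On a recurrent graph $\mathbb P(N=\infty)\in\{0,1\}$ [1, Proposition 2.1]. According to this value, the graph has the *finite* or the *infinite collision property*.

### Previous results

Krishnapur and Peres [7] proved the finite collision property for the comb with infinite teeth. Improving on [3], Barlow, Peres and Sousi [1] showed that $f(x)=|x|^\alpha$ gives infinitely many collisions exactly when $\alpha\le1$.

The main theorem of Chen and Chen [2] gives the infinite collision property whenever
$$\sum_n\frac1{\breve f(n)}=\infty,\qquad \breve f(n)=1\vee\max_{|x|\le n}f(x).\tag{1.1}$$
They also proved the finite collision property for $f(x)=|x|\log^\beta(|x|\vee1)$ with $\beta>2$. Recently De Ambroggio, Ng, Nitzschner and Scali [4] proved the infinite collision property for these particular profiles when $1<\beta\le2$. Thus (1.1) is not necessary. To our knowledge it has remained the best growth condition for general profiles.

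For i.i.d. teeth with $\mathbf P(f(0)>h)\sim Ch^{-\gamma}$, there are infinitely many collisions if $\gamma>1/3$ [4] and finitely many if $\gamma<1/3$ [6, 4]. These results leave out $\gamma=1/3$. Three walks meet simultaneously infinitely often if $\mathbf Ef(0)<\infty$ [2], and finitely often if $\gamma\le1$ [4].

### New results

An *envelope* is a nondecreasing function $F:\{0,1,2,\dots\}\to[1,\infty)$. Call a real sequence $m=(m_k)_{k\ge1}$ *admissible* if $1\le m_k\le k$, and put
$$\Lambda_k=\sum_{j=1}^k\frac1{m_j},\qquad \Sigma(F,m)=\sum_{k\ge1}\frac{2^km_k\Lambda_k}{F(2^k)}.$$
Note that $\log(k+1)\le\Lambda_k\le k$.

**Theorem 1.** For every envelope $F$, the following are equivalent.

- (a) Every comb with $f(x)\le F(|x|)$ for all $x$ has the infinite collision property.
- (b) $\Sigma(F,m)=\infty$ for every admissible $m$.

No regularity of $f$ is assumed. The theorem has the following explicit consequences.

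**Corollary 2.**

- (i) If $\sum_{n\ge3}\log\log n/\breve f(n)=\infty$, then $\mathrm{Comb}(f)$ has the infinite collision property.
- (ii) Let $\omega$ be positive and nondecreasing, with $\limsup\omega(n)/\log\log n=\infty$. Then some comb with $\sum_n\omega(n)/\breve f(n)=\infty$ has the finite collision property.
- (iii) Let $F$ be an envelope such that $F(n)/(n\log^2n)$ is eventually nondecreasing and $\sum_n\log n/F(n)=\infty$. Then every comb with $f(x)\le F(|x|)$ has the infinite collision property.

For example, (iii) covers *every* profile with $f(x)=O(|x|\log^2|x|\log\log|x|)$.

**Theorem 3.** Let $f(x)=F(|x|)$ for an envelope $F$. Then $\mathrm{Comb}(f)$ has the infinite collision property if and only if $\sum_n\log n/F(n)=\infty$.

Take $\omega(n)=\log(n+1)$ in Corollary 2(ii), and apply Theorem 3 to $F=\breve f$. This gives the following.

**Corollary 4.** There are profiles $f_1\le f_2$ such that $\mathrm{Comb}(f_2)$ has the infinite collision property and $\mathrm{Comb}(f_1)$ has the finite collision property.

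Our last result gives sufficient conditions for random profiles.

**Theorem 5.** Let $(f(x))_{x\in\mathbb Z}$ be a stationary sequence, and put $\bar\mu(h)=1+\mathbf E[f(0)\wedge h]$.

- (i) If $\sum_{h\ge1}\bar\mu(h)^{-3/2}=\infty$, then almost surely two independent walks from $o$ collide infinitely often.
- (ii) If $\sum_{h\ge1}h^{-1}\bar\mu(h)^{-2}=\infty$, then almost surely three independent walks from $o$ meet simultaneously infinitely often.

Part (i) includes the critical case $\gamma=1/3$, where $\bar\mu(h)\asymp h^{2/3}$. Part (ii) extends the triple collision theorem of [2] to dependent teeth and to laws of infinite mean with, for instance, $\bar\mu(h)=O(\sqrt{\log h})$.

We build on the second moment method with killed Green functions from [1] and the first moment method of [7, 1]. Height-dependent weights appear, in a different form, in [2]. The proof of Theorem 5 uses the last-collision mass transport argument of Hutchcroft and Peres [5].

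## 2. Preliminaries

We may replace $f$ by $\lfloor f\rfloor$. The comb is a recurrent tree with degrees at most 4. We identify $x\in\mathbb Z$ with $(x,0)$, and the tooth at $x$ includes this base vertex. Write $d$ for graph distance, $|z|=d(o,z)$, and $B(z,R)$ for closed balls. The notation $\lesssim$ hides constants that may depend on the fixed comb, but not on vertices, times or scales. In this section all constants are universal.

Let $\tau_z$ be the hitting time of $z$ and $\sigma_D$ the exit time from $D$. Put
$$q^D_t(u,z)=\frac{\mathbb P_u(X_t=z,\ t<\sigma_D)}{\deg z},\qquad q_t=q_t^V,\qquad G_T(u,z)=\sum_{0\le t\le T}q_t(u,z),$$
and $G_T(u)=G_T(u,u)$, for real $T\ge1$. These kernels are symmetric. Let $\mathcal E(\phi)$ be the sum over edges of the squared increments of $\phi$.

We regard $q^D(u,z)$ and $\eta_{u,z}=(\mathbb P_u(\tau_z=t))_{t\ge0}$ as sequences in $t$, with $\ell^2$ norm $\|\cdot\|$ and convolution $*$. We often use Young's inequality $\|\eta*b\|\le\|\eta\|_1\|b\|$.

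The following estimates are standard. Since the graph is bipartite, for $u\in D\ne V$,
$$\sum_z\deg(z)\|q^D(u,z)\|^2=\sum_tq^D_{2t}(u,u)=R_{\rm eff}(u,D^c)\le d(u,D^c).\tag{2.1}$$
The part of this sum with $t\le T$ is at most $G_{2T}(u)$, also when $D=V$. The sequence $q^D_{2t}(u,u)$ is nonincreasing, so Cauchy–Schwarz gives
$$q_t(u,z)\le\frac2t\sqrt{G_t(u)G_t(z)}.\tag{2.2}$$
The strong Markov property and (2.1) give
$$G_{2T}(u)\le2G_T(u),\qquad G_T(u)\le d(u,z)+G_T(u,z)\le d(u,z)+G_T(z).\tag{2.3}$$
Since $\sum_zG_T(u,z)\le T+1$, averaging over a ball yields
$$G_T(u)\le R+\frac{T+1}{|B(u,R)|}.\tag{2.4}$$
In particular $G_T(u)\lesssim\sqrt T$ and $q_t(u,z)\lesssim t^{-1/2}$.

Let $\mu_T(x)=1+(f(x)\wedge\sqrt T)$. From $(x,y)$ with $|y|\le\sqrt T$, the walk hits $x$ by time $T$ with probability bounded below. Hence $G_{2T}(u,(x,y))\gtrsim G_T(u,x)$. Summing, and then using (2.3), we get for $u\in\mathbb Z$
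$$\sum_{x\in\mathbb Z}\mu_T(x)G_T(u,x)\lesssim T,\qquad G_T(u)\lesssim R+\frac{T}{\sum_{|x-u|\le R}\mu_T(x)}.\tag{2.5}$$

Define
$$a(z)=\|q(o,z)\|^2.$$
The expected number of collisions at $z$ is $\deg(z)^2a(z)$. For $D\ni o$, define also
$$\eta^D_z(t)=\mathbb P_z(\tau_o=t<\sigma_D),\qquad p^D_z=\eta^D_z*q(o,o),\qquad a_D(z)=\|p^D_z\|^2.$$
Then $\|q^D(o,z)\|^2\le a_D(z)\le a_V(z)=a(z)$. By the strong Markov property and Young's inequality, **$a$ and $a_D$ are nonincreasing along geodesics leading away from $o$.**

**Lemma 6.** Let $z_0,\dots,z_\ell$ be a geodesic and $1\le j\le\ell$. Then
$$\sum_{i=1}^\ell\frac1i\,\|q^{V\setminus\{z_0\}}(z_j,z_i)\|^2\lesssim1.$$

*Proof.* Call the squared norm $K_i$. By (2.1), $\sum_iK_i\le j$. So the terms with $i\ge j/2$ contribute at most 2, and some $i'\in[j/2,j]$ has $K_{i'}\le2$.

If $i<j/2$, a walk from $z_i$ must visit $z_{i'}$ to reach $z_j$. It reaches $z_{i'}$ before $z_0$ with probability $i/i'$. By symmetry and Young's inequality, $K_i\le(i/i')^2K_{i'}\le8i^2/j^2$. Now divide by $i$ and sum. ∎

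## 3. Proof that (b) implies (a)

Throughout this section, **assume that the comb has the finite collision property.** We shall find an admissible $m$ with $\Sigma(F,m)<\infty$ for any envelope $F$ dominating $f$.

Note that $a(z)\le a(o)<\infty$, since otherwise $(o,o)$ would be a recurrent state of $(X,X')$.

### 3.1 A weighted second moment bound

Consider a finite family of sets $D_k\ni o$ and finitely supported weights $w_k:D_k\to[0,\infty)$. Put
$$M=\sum_k\sum_zw_k(z)a_{D_k}(z),\qquad U(u)=\sum_k\sum_zw_k(z)\|q^{D_k\setminus\{o\}}(u,z)\|^2.$$

**Lemma 7.** For each $C_0$ there is $C_1$, independent of the family, with the following property. If $\sum_kw_k\le C_0$ pointwise, and $U\le C_0(1+M)$ on the support of $\sum_kw_k$, then $M\le C_1$.

*Proof.* Let $E_t^k$ be the event that $X$ has stayed in $D_k$ from its last visit to $o$ in $[0,t]$ until time $t$. Define $\widetilde E^k_t$ in the same way for $X'$. Path reversal gives
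$$\mathbb P_o(X_t=z,\,E_t^k)=\deg(z)\,p_z^{D_k}(t).$$
Let
$$Y_t=\sum_k\frac{w_k(X_t)}{\deg(X_t)^2}\mathbf 1\{X_t=X'_t,\ E_t^k,\ \widetilde E_t^k\},\qquad Z=\sum_tY_t.$$
Then $\mathbb EZ=M$ and $Z\le C_0N$.

Condition on the history $\mathcal F_t$ of both walks, with $X_t=u$. If $X$ avoids $o$ during $[t,t+s]$, then $E_{t+s}^k$ forces it to stay in $D_k\setminus\{o\}$ during that interval. Otherwise, $E_{t+s}^k$ depends only on the path after its first visit to $o$ in that interval. Therefore
$$\frac{\mathbb P(X_{t+s}=z,\,E^k_{t+s}\mid\mathcal F_t)}{\deg z}\le q_s^{D_k\setminus\{o\}}(u,z)+(\eta_{u,o}*p_z^{D_k})(s).$$
The same bound holds for $X'$. On $\{X_t=X_t'=u\}$, independence and Young's inequality give
$$\mathbb E\Big[\sum_{s\ge0}Y_{t+s}\Bigm|\mathcal F_t\Big]\le2U(u)+2M.$$
If $M\ge1$, it follows that $\mathbb EZ^2\le4(1+2C_0)M^2$. By the Paley–Zygmund inequality,
$$\mathbb P\Big(N\ge\frac M{2C_0}\Big)\ge\frac1{16(1+2C_0)}.$$
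Since $N<\infty$ almost surely, this bounds $M$. ∎

### 3.2 Small sets carry few collisions

From now on let
$$D_k=\{(x,y)\in V:|x|<2^k\},\qquad A_k=\sum_za_{D_k}(z),\qquad b_k=\frac{2^k}{A_k},\qquad\beta_k=\sum_{j=1}^kb_j.$$
Since $R_{\rm eff}(o,D_k^c)=2^{k-1}$, (2.1) gives $b_k\le8$. Define
$$\delta(n)=\frac1n\sup_{S\subset V,\ |S|\le n}\ \sum_{z\in S}a(z).$$

**Lemma 8.** There is $c>0$ such that, for all $n,T,k\ge1$,
$$\delta(n)\lesssim\frac{G_T(o)}n+\sum_{t>T}\frac{G_t(o)^2}{t^2}+\frac{n^2}T,\tag{3.1}$$
$$\delta(2^k)\lesssim1/k,\tag{3.2}$$
$$\delta(2^k)\lesssim e^{-c\beta_k}.\tag{3.3}$$

*Proof of (3.1).* Call the right side $\Delta$. We have $\sum_z\sum_{t\le T}q_t(o,z)^2\le2G_T(o)$. For $|z|\le n$, (2.2) and (2.3) give $q_t(o,z)\le2(G_t(o)+n)/t$. So the sum of $a$ over at most $n$ vertices of $B(o,n)$ is $\lesssim n\Delta$.

If $|z|>n$, then $a(z)$ is at most the average of $a$ over the first $n$ vertices of the geodesic from $o$ to $z$. Hence $a(z)\lesssim\Delta$, and (3.1) follows.

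*Proof of (3.2).* Let $o=z_0,\dots,z_\ell=z$ be a geodesic. Apply Lemma 7 to the single set $V$ and the weight $w(z_i)=1/i$, $1\le i\le\ell$. Lemma 6 verifies the hypothesis, so $\sum_ia(z_i)/i\lesssim1$. By monotonicity, $a(z)\lesssim1/\log(2+|z|)$. Since $|B(o,n^{1/3})|\lesssim n^{2/3}$, we obtain $\delta(n)\lesssim n^{-1/3}+1/\log n$ for $n\ge2$.

*Proof of (3.3).* For $0<\theta<1$, let
$$\Gamma_D(\theta)=\sum_t\theta^tq_t^D(o,o),\qquad\Gamma=\Gamma_V,\qquad I(\theta)=\int_\theta^1\Gamma(s)^2\,ds.$$
Hilbert's inequality states that $\int_0^1(\sum_tc_t\theta^t)^2d\theta\le\pi\sum_tc_t^2$. Thus $I(\theta)\le\pi a(o)<\infty$. Since $\Gamma(1/2)\le1$ and $\Gamma(1-)=\infty$, for each $j\ge1$ there is $\theta_j\in(1/2,1)$ with $\Gamma(\theta_j)=2^j$.

Fix $j$ and take $D=D_{j+3}$. Let $\psi_\theta(z)=\sum_t\theta^t\eta_z^D(t)$, which is nondecreasing in $\theta$. The generating function of $p_z^D$ is $\psi_\theta(z)\Gamma(\theta)$, so Hilbert's inequality gives
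$$\psi_\theta(z)^2I(\theta)\le\pi a_D(z).$$
The generating function of $q^D(z,o)$ is $\psi_\theta(z)\Gamma_D(\theta)$. By the semigroup property,
$$\Gamma_D(\theta)^2\sum_z\deg(z)\psi_\theta(z)^2=\sum_t(t+1)\theta^tq_t^D(o,o)\ge\theta\,\Gamma_D'(\theta).$$
Combining these, for $\theta\ge1/2$,
$$\Big(-\frac1{\Gamma_D}\Big)'(\theta)\le\frac{8\pi A_{j+3}}{I(\theta)}.\tag{3.4}$$

Let $\tau^+$ be the first return time to $o$. The renewal identity reads
$$1/\Gamma_D(\theta)=\deg(o)\big(1-\mathbb E_o[\theta^{\tau^+};\tau^+<\sigma_D]\big).$$
Consequently
$$0\le\frac1{\Gamma_D}-\frac1\Gamma\le\deg(o)\,\mathbb P_o(\sigma_D<\tau^+)=2^{-j-2}.$$
So $1/\Gamma_D$ decreases by at least $2^{-j-2}$ on $[\theta_j,\theta_{j+1}]$. On this interval $-I'=\Gamma^2\ge4^j$. Integrating (3.4) gives
$$2^{-j-2}\le8\pi A_{j+3}\,4^{-j}\log\frac{I(\theta_j)}{I(\theta_{j+1})}.$$
Thus $\log(I(\theta_j)/I(\theta_{j+1}))\ge c_1b_{j+3}$ for some $c_1>0$, and hence $I(\theta_j)\lesssim e^{-c_1\beta_j}$.

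Now use (3.1) with $T=1/(1-\theta_j)$. For real $t\ge2$ we have $G_t(o)\le4\Gamma(1-1/t)$. Therefore
$$G_T(o)\le4\cdot2^j,\qquad\sum_{t>T}\frac{G_t(o)^2}{t^2}\lesssim I(\theta_j),\qquad\frac1T\le4^{-j}I(\theta_j).$$
Take $j=k-i$ with $0\le i<k$. Since $\beta_j\ge\beta_k-8i$, we obtain
$$\delta(2^k)\lesssim2^{-i}+(4e^{8c_1})^ie^{-c_1\beta_k}.$$
Choose $i=\lfloor c_2\beta_k\rfloor$ with $c_2\in(0,1/8)$ sufficiently small. ∎

### 3.3 Weights at one scale

The next lemma converts smallness of $\delta$ into a logarithmic gain.

**Lemma 9.** Let $n=2^k$, and let $H\ge n$ be an integer with $f(x)\le H$ for $|x|<n$. Suppose $e\le\lambda\le n^{1/3}$ and $\lambda^9\delta(n)\le10^{-3}$. Put $\alpha=(\log\lambda)/H$. There is $w:D_k\to[0,\infty)$ such that, with universal constants,

- (i) $\sum_zw(z)a_{D_k}(z)\gtrsim\alpha A_k$;
- (ii) $w\le\lambda^2/H\le n^{-1/3}$ and $|y|\,w(x,y)\le\sqrt{f(x)/H}$;
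- (iii) for every $x\in\mathbb Z$,
$$\sum_zw(z)\|q^{D_k\setminus\{o\}}(x,z)\|^2\lesssim\alpha n+(|x|/n)^{1/3}\mathbf 1_{\{|x|<n\}}.$$

*Proof.* Write $\hat q=q^{D_k\setminus\{o\}}$ and $\ell=H/\lambda^3\ge1$.

**Selecting teeth.** Call $x\in(-n,n)$ *long* if $f(x)\ge H/\lambda$, and *short* otherwise. Partition $\mathbb Z$ into intervals of $\lceil\ell\rceil$ consecutive integers. Call a long site *bad* if $\ell<n$ and its interval contains fewer than $\lambda^6$ long sites. The other long sites are *good*.

The bad teeth contain at most $(4n/\ell)\lambda^6\cdot3H=12n\lambda^9$ vertices. Splitting them into sets of size at most $n$ gives
$$\sum_{z\text{ in bad teeth}}a_{D_k}(z)\le13\lambda^9n\,\delta(n)\le n/16\le A_k/2.\tag{3.5}$$

For good $x$ we claim that
$$\sum_z\sum_{t\le H^2}\hat q_t(x,z)^2\le5\ell.\tag{3.6}$$
If $\ell\ge n$, this follows from (2.1). Otherwise $B(x,2\ell)$ contains at least $\lambda^6$ teeth up to height $\ell$. So it has at least $\lambda^6\ell=H^2/\ell$ vertices, and (2.4) gives $G_{2H^2}(x)\le5\ell$.

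**The weight.** Let $w=w'+w''$, where
$$w'(x,y)=\alpha\,\mathbf 1_{\{x\text{ short}\}},\qquad w''(x,y)=\frac{f(x)/H}{H/\lambda^2+|y|}\,\mathbf 1_{\{x\text{ good}\}}.$$
Statement (ii) is immediate on good teeth. On a short tooth of positive length, use $\log\lambda\le\log(H/f(x))\le\sqrt{H/f(x)}$.

For good $x$, the ratio of $f(x)$ to $H/\lambda^2$ lies in $[\lambda,\lambda^2]$. So the average of $w''$ over the tooth is $\asymp\alpha$. On each tooth, both $w$ and $a_{D_k}$ are nonincreasing functions of $|y|$. Chebyshev's sum inequality on each short or good tooth, together with (3.5), proves (i).

**Proof of (iii).** The left side vanishes if $x=0$ or $|x|\ge n$, so suppose $0<|x|<n$. By (2.1), $w'$ contributes at most $\alpha n$.

Consider $w''$, first for good $x$. By (3.6) and (ii), times $t<H^2$ contribute at most $5/\lambda$. For later times put
$$\nu_t=\hat q_{2t}(x,x),\qquad\phi_t=\hat q_t(x,\cdot)+\hat q_{t+1}(x,\cdot).$$
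The sequence $\nu_t$ is nonincreasing, $\sum_t\nu_t\le n$, and $\sum_z\phi_t(z)^2\le4\nu_t$. Let $P$ be the killed transition operator, a self-adjoint contraction for the degree-weighted inner product. Then
$$\mathcal E(\phi_t)=\big\langle\hat q_t(x,\cdot),(1+P)(1-P^2)\hat q_t(x,\cdot)\big\rangle\le2(\nu_t-\nu_{t+1}).$$

On a path with $L$ vertices, every function satisfies
$$\max\phi^2\le\frac2L\sum\phi^2+2L\sum(\nabla\phi)^2.$$
A good tooth has $L\le3H$ vertices and total weight $\lesssim\alpha L$. Summing over good teeth and then over time, we obtain
$$\sum_{t\ge H^2}\sum_zw''(z)\hat q_t(x,z)^2\lesssim\alpha\sum_{t\ge H^2}\big(\nu_t+H^2(\nu_t-\nu_{t+1})\big)\le\alpha(n+H^2\nu_{H^2})\le2\alpha n.$$
Thus $w''$ contributes $\lesssim\alpha n+1/\lambda$ when $x$ is good.

From any other backbone site, the walk must hit a good site to reach the support of $w''$. Decompose at the first such hit. The kernel on this support is then a subprobability mixture of time shifts of kernels started at good sites. By Minkowski's inequality, the same bound holds for all $x$.

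Finally, (2.1) and (ii) also bound the whole sum in (iii) by $\lambda^2|x|/n$. Since $\min(\lambda^{-1},\lambda^2s)\le s^{1/3}$, statement (iii) follows. ∎

### 3.4 Summing over scales

**Proposition 10.** Suppose $f(x)\le F(|x|)$. Let $m$ be admissible, and assume that

- $2^{k/2}m_k$ is nondecreasing;
- $m_kb_k\le8$ for all $k$;
- $\delta(2^k)\lesssim e^{-c_0\Lambda_k}$ for some $c_0>0$.

Then $\Sigma(F,m)<\infty$.

*Proof.* Put $H_k=2^k\vee\lceil F(2^k)\rceil$ and $\lambda_k=e^{\kappa\Lambda_k}$, where $\kappa=\min(c_0/10,1/5)$. Since $\Lambda_k\to\infty$ and $\Lambda_k\le k$, Lemma 9 applies for all large $k$. It gives weights $w_k$ with $\alpha_k=\kappa\Lambda_k/H_k$.

Group the indices $k$ by the value of $\lfloor\log_2H_k\rfloor$. Each group is a finite interval. Let $\mathcal K$ consist of the last index of each group. We apply Lemma 7 to an arbitrary finite set of large indices in $\mathcal K$. The sums over $k$ in the next three displays run over this set.

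By Lemma 9(ii), $\sum_kw_k\lesssim1$. Moreover,
$$|y|\sum_kw_k(x,y)\le\sum_{k:\,H_k\ge f(x)}\sqrt{f(x)/H_k}\lesssim1,\tag{3.7}$$
because these $H_k$ lie in distinct dyadic intervals. By Lemma 9(i),
$$M\gtrsim\sum_k\alpha_kA_k\gtrsim\sum_k\alpha_k2^km_k\ge\sum_k\alpha_k2^k.$$
Hence Lemma 9(iii) gives, for $x\in\mathbb Z$,
$$U(x)\lesssim\sum_k\alpha_k2^k+1\lesssim M+1.$$

For $u=(x,y)$ with $y\ne0$, decompose at the hitting time of the base $x$:
$$q^{D_k\setminus\{o\}}(u,z)\le q^{V\setminus\{x\}}(u,z)+\eta_{u,x}*q^{D_k\setminus\{o\}}(x,z).$$
The first term is supported on the half-tooth containing $u$. Its total contribution to $U(u)$ is bounded, by (3.7) and Lemma 6. Thus $U(u)\le C+2U(x)\lesssim1+M$.

Lemma 7 now bounds $M$ uniformly in the finite set of indices. Therefore
$$\sum_{k\in\mathcal K}\frac{2^km_k\Lambda_k}{H_k}<\infty.$$
Within a group, the numerator grows by a factor of at least $\sqrt2$ at each step, while $H_k$ varies by a factor of at most 2. So the sum over all $k$ converges too.

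In particular $H_k/2^k\to\infty$. Hence $H_k=\lceil F(2^k)\rceil\le2F(2^k)$ for large $k$, and $\Sigma(F,m)<\infty$. ∎

To finish the proof that (b) implies (a), define $m$ by
$$\frac1{m_k}=\max\Big\{\frac1k,\ \frac18\sup_{j\ge k}2^{(k-j)/2}b_j\Big\}.$$
Since $b_j\le8$, this sequence is admissible. It satisfies the first two hypotheses of Proposition 10 by construction. Bounding the supremum by a sum gives $\Lambda_k\lesssim1+\log k+\beta_k$. So the geometric mean of (3.2) and (3.3) gives the third hypothesis. Thus $\Sigma(F,m)<\infty$, and (b) fails. ∎

## 4. Proof that (a) implies (b)

We now drop the standing assumption of Section 3.

**Lemma 11.** Let $\rho:V\to[1,\infty)$ be 1-Lipschitz, with $|B(z,\rho(z)/2)|\lesssim\rho(z)$ for all $z$. If $\sum_za(z)/\rho(z)<\infty$, then the comb has the finite collision property.

*Proof.* Let $B=B(z,\rho(z)/2)$. The test function $(1-2d(z,\cdot)/\rho(z))_+$ has energy $\lesssim1/\rho(z)$, so $R_{\rm eff}(z,B^c)\gtrsim\rho(z)$. By (2.1), two walks started at $z$ have $\gtrsim\rho(z)$ collisions in $B$ on average. Also $\rho\le\frac32\rho(z)$ on $B$.

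Put $Z_t=\sum_{s\ge t}\mathbf 1\{X_s=X'_s\}/\rho(X_s)$. The strong Markov property at the first collision at or after time $t$ gives
$$\mathbb P(X_s=X_s'\text{ for some }s\ge t)\lesssim\mathbb EZ_t.$$
The right side tends to zero, since $\mathbb EZ_0\le16\sum_za(z)/\rho(z)<\infty$. ∎

**The construction.** Suppose $\Sigma(F,m)<\infty$ for an admissible $m$. Put $g_k=\min(2^{-k}F(2^k),k^4)$. Since $m_k\Lambda_k\le k^2$,
$$\sum_km_k\Lambda_k/g_k<\infty.\tag{4.1}$$
In particular $g_k\to\infty$. Define
$$v_k=k^{20}m_ke^{\Lambda_k/2},\qquad H_k=\lfloor2^kg_k\rfloor,\qquad r_k=\lfloor2^kg_k/v_k\rfloor,\qquad T_k=4^kv_k.$$
Because $e^{1/2}<2$, we can choose $k_0$ so that $g_k\ge1$ and $1\le r_k\le2^kk^{-16}$ for $k\ge k_0$. For these $k$ we also have $T_k\ge H_k^2$ and $T_kr_k/H_k\asymp4^k$. Let
$$S_k=\{2^k+ir_k:\ 0\le i<\lfloor2^k/r_k\rfloor\},\qquad\text{so that }|S_k|\asymp v_k/g_k.$$
Set $f=H_k$ on $\pm S_k$ for $k\ge k_0$, and $f=0$ elsewhere. Then $f(x)\le F(|x|)$. We claim that
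$$\sum_{x\in S_k}a(x)\lesssim\frac{m_k}{g_k}+k^{-3}.\tag{4.2}$$

Let $x\in S_k$ and $r_k^2\le T\le2T_k$. Put $h=H_k\wedge\sqrt T$ and $R=\sqrt{Tr_k/h}$. Then $r_k\le R\lesssim2^k$, so there are $\gtrsim R/r_k$ points of $S_k$ within distance $R$ of $x$. By (2.5) and (2.3),
$$G_T(x)\lesssim\sqrt{Tr_k/h},\qquad G_{2T_k}(o)\lesssim2^k.\tag{4.3}$$
We split $\sum_{x\in S_k}\sum_tq_t(o,x)^2$ into three time ranges.

*Times $t\le4^k/k^2$.* The horizontal coordinate is a martingale with increments bounded by 1. By Azuma's inequality, these times contribute $\lesssim4^ke^{-k^2/2}\lesssim k^{-3}$.

*Times $4^k/k^2<t\le T_k$.* Cover these by blocks $(T/2,T]$, where $T\in(4^k/k^2,2T_k]$ is a power of 2. By (2.5), $\sum_{x\in S_k}G_T(o,x)\lesssim T/h$. Apply (2.2) to one of the two factors $q_t(o,x)$. A block then contributes
$$\lesssim h^{-1}\Big(G_T(o)\max_{x\in S_k}G_T(x)\Big)^{1/2}.$$

If $T\le H_k^2$, use (4.3) and $G_T(o)\lesssim\sqrt T$. The contribution is $\lesssim(r_k/\sqrt T)^{1/4}$, and these terms sum to $\lesssim k^{-15/4}$.

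If $T>H_k^2$, then (4.3) bounds the contribution by a constant times $(2^k/H_k)(T/T_k)^{1/4}$. These terms sum to $\lesssim1/g_k$.

*Times $t>T_k$.* Let $j>k$ be least with $t\le T_j$, so that $t>T_{j-1}$. By (2.2), (2.3) and (4.3), $q_t(o,x)\lesssim2^j/t$ for $x\in S_k$. Hence
$$\sum_{t>T_k}q_t(o,x)^2\lesssim\sum_{j>k}\frac{4^j}{T_{j-1}}\lesssim\sum_{j\ge k}\frac1{v_j}\le k^{-20}\sum_{j\ge k}(\Lambda_j-\Lambda_{j-1})e^{-\Lambda_j/2}\lesssim\frac{m_k}{v_k}.$$
Multiplying by $|S_k|$ completes the proof of (4.2).

**Applying Lemma 11.** Let $S=\{0\}\cup\bigcup_{k\ge k_0}\pm S_k$. Let $\rho(z)$ be the second smallest of the distances from $z$ to the points of $S$, counted with multiplicity. This function is 1-Lipschitz and at least 1. The ball $B(z,\rho(z)/2)$ contains at most one vertex of degree greater than 2, so it has $\lesssim\rho(z)$ vertices.

For $x\in S_k$ with $k>k_0$, let $Q_x$ consist of the tooth at $x$ and the backbone vertices strictly between $x$ and the next point of $S$. That next point is at a distance in $[r_k,2r_k)$ from $x$. On $Q_x$ we have $a\le a(x)$. Since $v_k\le e^{22\Lambda_k}$, we also have there
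$$\rho\ge\tfrac12\min(r_{k-1},r_k,r_{k+1})\gtrsim2^ke^{-22\Lambda_k}.$$
Moreover $\rho\ge d(\cdot,S)$. On $Q_x$, the function $d(\cdot,S)$ takes each value at most four times and is at most $H_k\le2^ke^{4\Lambda_k}$. Therefore $\sum_{z\in Q_x}1/\rho(z)\lesssim\Lambda_k$.

The sets $Q_x$ and their mirror images cover all but finitely many vertices. Also $a$ is finite everywhere, by (4.2) and the inequality $q_{t+|x|}(o,x)\ge4^{-|x|}q_t(o,o)$. By (4.1) and (4.2),
$$\sum_z\frac{a(z)}{\rho(z)}\lesssim1+\sum_{k>k_0}\Lambda_k\Big(\frac{m_k}{g_k}+k^{-3}\Big)<\infty.$$
So this comb has the finite collision property, and (a) fails. Theorem 1 is proved. ∎

## 5. Proof of Corollary 2

**(i)** Take $F=\breve f$. Grouping $n$ into dyadic intervals shows that $\sum_k2^k\log(k+1)/F(2^k)=\infty$. Since $m_k\Lambda_k\ge\log(k+1)$, condition (b) holds.

**(ii)** Choose increasing integers $k_i\ge2^{i+1}$ with $\omega(2^{k_i-1})\ge i^2\log k_i$. For $k\ge1$, let $i=i(k)$ be least with $k_i\ge k$. Put $F(0)=F(1)=1$, and define
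$$F(n)=\min\big(2^kk^4,\ 2^{k_i}i^2\log k_i\big)\quad(2^{k-1}<n\le2^k),\qquad m_k=\min\big(k,2^{(k_i-k)/2}\big).$$
Then $F$ is an envelope and $m$ is admissible. Also $\Lambda_k\le1+\log k+4i(k)\lesssim\log(k+1)$. Hence
$$\Sigma(F,m)\lesssim\sum_k\frac{\log(k+1)}{k^3}+\sum_i\frac1{i^2}\sum_{k\le k_i}2^{(k-k_i)/2}<\infty.$$
Theorem 1 gives a comb with the finite collision property and $\breve f\le F$. Each interval $(2^{k_i-1},2^{k_i}]$ contributes at least $1/2$ to $\sum_n\omega(n)/F(n)$. So $\sum_n\omega(n)/\breve f(n)=\infty$.

**(iii)** Put $\gamma_k=F(2^k)/(2^kk^2)$. Then $\sum_k1/(k\gamma_k)=\infty$. After changing finitely many terms, we may assume that $\gamma_k$ is positive and nondecreasing. For any admissible $m$,
$$\sum_{k\le K}\frac1{m_k\Lambda_k}\le1+\log\Lambda_K\le1+\log K.$$
By Cauchy–Schwarz,
$$\sum_{k\le K}\frac{m_k\Lambda_k}{k^2}\ge\frac{(\sum_{k\le K}1/k)^2}{1+\log K}\gtrsim\sum_{k\le K}\frac1k.$$
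Summation by parts against the nonincreasing sequence $1/\gamma_k$ gives $\sum_km_k\Lambda_k/(k^2\gamma_k)=\infty$. This is condition (b). ∎

## 6. Proof of Theorem 3

The series $\sum_n\log n/F(n)$ and $\sum_kk2^k/F(2^k)$ converge or diverge together.

**Finitely many collisions imply convergence.** By Theorem 1, $\Sigma(F,m)<\infty$ for some admissible $m$, so $F(n)/n\to\infty$. Since $f(x)=\lfloor F(|x|)\rfloor$, this gives $|B(o,R)|\gtrsim R^2$. By (2.4), $G_T(o)\lesssim T^{1/3}$.

Taking $T=n^{5/2}$ in (3.1) gives $\delta(n)\lesssim n^{-1/6}$. Thus Proposition 10 applies with $m_k\equiv1$, and $\sum_kk2^k/F(2^k)<\infty$.

**Convergence implies finitely many collisions.** We use Lemma 11 with $\rho(x,y)=1+|y|$. The ball condition holds because $B(z,\rho(z)/2)$ lies in a single tooth.

Fix $(x,y)$ with $y\ne0$, and write $b=q(o,x)$ and $\eta=\eta_{(x,y),x}$. Then $q(o,(x,y))=\eta*b$. We have $\eta(t)=0$ for $t<|y|$, and $\eta(t)\le4q_t((x,y),x)\lesssim t^{-1/2}$. Hence $\|\eta\|^2\le\sup_t\eta(t)\lesssim|y|^{-1/2}$.

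Let $b'$ be the restriction of $b$ to $t<|y|^{1/4}$. Then $\|\eta*b'\|\le\|\eta\|\,\|b'\|_1\lesssim|y|^{-1/8}\|b\|$. Applying Young's inequality to $b-b'$ gives
$$a(x,y)\lesssim|y|^{-1/4}\|b\|^2+\sum_{t\ge|y|^{1/4}}b(t)^2.$$
Consequently
$$\sum_z\frac{a(z)}{\rho(z)}\lesssim\sum_t\log(2+t)\sum_{x\in\mathbb Z}q_t(o,x)^2.\tag{6.1}$$

For $T$ a power of 2, let $n=n(T)\ge1$ be the least power of 2 with $n^2\mu_T(n)\ge T$. Within distance $2n$ of any $x\in\mathbb Z$ there are at least $n$ sites $x'$ with $|x'|\ge n$. By monotonicity, each has $\mu_T(x')\ge T/n^2$. So (2.5) gives
$$\sup_{x\in\mathbb Z}G_T(x)\lesssim n,\qquad\sum_{x\in\mathbb Z}G_T(o,x)\lesssim nG_T(o)+\frac T{\mu_T(n)}\lesssim n^2.$$
By (2.2), the block $T/2<t\le T$ contributes $\lesssim n(T)^3\log(2+T)/T$ to (6.1).

Only finitely many $T$ have $n(T)=1$. If $n(T)=2^{k+1}$, then $T>4^k\mu_T(2^k)$, and hence $T>\min(4^kF(2^k),16^k)$. Summing over the powers $T$ of 2 with this property gives
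$$\sum_{T:\,n(T)=2^{k+1}}\frac{n(T)^3\log(2+T)}T\lesssim\frac{(k+1)2^k}{F(2^k)}+\frac{k+1}{2^k}.$$
This is summable in $k$, so Lemma 11 applies. ∎

## 7. Proof of Theorem 5

Let $p\in\{2,3\}$ be the number of walks. In this section $T$ runs over $4,4^2,4^3,\dots$, and all constants are universal. Put
$$n_T=\sqrt{T/\bar\mu(\sqrt T)}\ge1,\qquad y_T=n_T^{p+1}/T^{p-1}.$$
Then $y_T=\sqrt T\,\bar\mu(\sqrt T)^{-3/2}$ for $p=2$, and $y_T=\bar\mu(\sqrt T)^{-2}$ for $p=3$. In either case the hypothesis gives $\sum_Ty_T=\infty$.

For $x,x'\in\mathbb Z$ let $K(x,x')=\sum_tq_t(x,x')^p$. We first show that
$$\sum_{x\in\mathbb Z}K(0,x)=\infty\quad\text{almost surely}.\tag{7.1}$$

Let $\theta=1-1/T$ and $\phi(x,y)=(1-|x|/n_T)_+(1-|y|/\sqrt T)_+$. Let $P$ be the transition operator, and let $\Gamma(\theta)=\sum_t\theta^tq_t(o,o)$. Cauchy–Schwarz for the positive operator $1-\theta P$ gives
$$1=\phi(o)^2\le\Gamma(\theta)\Big(\mathcal E(\phi)+\frac1T\sum_z\deg(z)\phi(z)^2\Big).$$
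Splitting time into blocks of length $T$ shows that $\Gamma(\theta)\lesssim G_T(o)$. Therefore
$$\frac1{G_T(o)}\lesssim\frac1{n_T}+\frac1T\sum_{|x|<n_T}\mu_T(x).$$
By stationarity, $\xi_T=n_T/G_T(o)$ satisfies $\mathbf E\xi_T\lesssim1$.

By (2.3), $G_T(o,x)\ge G_T(o)/2$ for $|x|\le G_T(o)/2$. Hardy's inequality says that taking Cesàro means is a bounded operation on $\ell^p$. It yields
$$\sum_xK(0,x)\gtrsim\sum_x\sum_T\frac{G_T(o,x)^p}{T^{p-1}}\gtrsim\sum_Ty_T\,\xi_T^{-(p+1)}.$$
Put $Y_L=\sum_{T\le L}y_T$ and $\bar\xi_L=Y_L^{-1}\sum_{T\le L}y_T\xi_T$. By Jensen's inequality, the last series is at least $Y_L\bar\xi_L^{-(p+1)}$ for every $L\ge4$. By Fatou's lemma, $\liminf_L\bar\xi_L<\infty$ almost surely. Since $Y_L\to\infty$, (7.1) follows.

We now use the argument of [5] along the backbone. Given $f$, let $\varepsilon(x)$ be the probability that $p$ walks started at $x$ never again all occupy a common backbone vertex. Decomposing at the last such meeting gives
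$$\mathbb P_o(\text{finitely many backbone meetings}\mid f)=\sum_xK(0,x)\deg(x)^p\varepsilon(x).\tag{7.2}$$
By stationarity and the symmetry of $K$,
$$1\ge\mathbf E\sum_xK(0,x)\varepsilon(x)=\mathbf E\Big[\varepsilon(0)\sum_xK(0,x)\Big].$$
By (7.1), $\varepsilon(0)=0$ almost surely. By stationarity, almost surely $\varepsilon(x)=0$ for every $x$. So the probability in (7.2) is zero. ∎
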